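\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\cst}{\textup{C}$^*$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Central sequence algebras of non-type I \cst-algebras]
{A short proof of the Ando--Kirchberg theorem on central sequence algebras
of non-type I \cst-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\cL(\ell_2)$ is a sub-quotient of Kirchberg's central sequence
algebra $F(A)$ whenever $A$ is a separable \cst-algebra, unital or not, which is
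not of type I. This gives at once the theorem of Ando and Kirchberg that $F(A)$
is non-commutative and has $M'\cap M^\omega$ as a sub-quotient, now for every
von Neumann algebra $M$ with separable predual. The proof consists of Glimm's
lemma on vector states, one convexity argument and one diagonal argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a free ultrafilter $\omega$ on $\N$, and let $A_\omega$ denote the norm
ultrapower of a \cst-algebra $A$. The sequences in $A$ that asymptotically
commute with $A$ form the algebra $A'\cap A_\omega$. Discarding those that
asymptotically annihilate $A$, one arrives at Kirchberg's invariant
$F(A)=(A'\cap A_\omega)/\Ann(A,A_\omega)$ \cite{Kir06}. Ando and Kirchberg
showed that this algebra is always large outside the type I class
\cite[Theorems 1.1 and 1.3]{AK16}.

\begin{thm}[Ando--Kirchberg]\label{thm:AK}
Suppose that $A$ is a separable \cst-algebra which is not of type {\rm I}.
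\begin{itemize}
\item[(i)] $F(A)$ is non-commutative.
\item[(ii)] If $M$ is a properly infinite hyperfinite von Neumann algebra with
separable predual and $M^\omega$ is its Ocneanu ultrapower, then
$M'\cap M^\omega$ is a sub-quotient of a quotient of $F(A)$.
\end{itemize}
\end{thm}

The case $A=C^*_{\rm red}(\mathbb{F}_2)$ of (i) settled a question from
\cite{Kir06}. Earlier results on non-commuting central sequences are due to
Phillips \cite{Phi88}, and Matui and Sato \cite[Theorem 5.1]{MS12} had found a
II$_1$ factor as a sub-quotient when $A$ is also unital and nuclear. Later,
Enders and Shulman \cite{ES22} determined when $F(A)$ is commutative or
subhomogeneous, and Farah and Hirshberg \cite{FH23} proved that
$A'\cap A_\omega$ is non-exact unless it is subhomogeneous.

The proof in \cite{AK16} maps $A$ onto a weakly dense subalgebra of $M$ by
theorems of Glimm, Mar\'echal and Elliott--Woods. It then compares the central
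sequences of $A$ and $M$ by means of $\sigma$-ideals and \cst-to-W$^*$
ultraproducts. The appendix of \cite{AK16} contains a second proof of (i) for
unital $A$, due to Ozawa. That proof combines the Kishimoto--Ozawa--Sakai
theorem \cite{KOS03} with Connes' method of centrally trivial automorphisms.
We use none of these results, and obtain a stronger statement.

\begin{thm}\label{thm:main}
Suppose that $A$ is a separable \cst-algebra which is not of type {\rm I}. Then
$\cL(\ell_2)$ is a sub-quotient of $F(A)$. Consequently $F(A)$ is
non-commutative, and for every von Neumann algebra $M$ with separable predual,
both $M$ and $M'\cap M^\omega$ are sub-quotients of $F(A)$.
\end{thm}

In particular, factors of type III$_0$ occur as sub-quotients of $F(A)$, a point
left open in \cite[Remark 4.9]{AK16}.

Two observations make the proof short. First, $M'\cap M^\omega$ is by its very
definition a sub-quotient of $\cL(\ell_2)$, so there is no need to relate $A$ to
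$M$. Second, if a state $\varphi$ is a limit of pure states, then the commutant
$\pi_\varphi(A)'$ is a sub-quotient of $F(A)$ (Theorem \ref{thm:limit}). To lift
a unitary of this commutant to a central sequence, it suffices to match a single
matrix coefficient with a contraction, and this is a convex problem.

\begin{rem}
The closest earlier argument that we know is in Farah's proof of his bicommutant
theorem \cite[Lemmas 2.3, 3.1 and 3.2]{Far17}. He applies Glimm's lemma in an
ultraproduct of irreducible representations, and uses the second dual and Day's
convexity trick \cite{Day57} to produce elements of a relative commutant that do
not commute with a given element. Proposition \ref{prop:coefficient} below is a
variant of that argument in which a matrix coefficient is prescribed instead.
This is what yields a $*$-homomorphism onto $\pi_\varphi(A)'$. The diagonal step
is the usual countable saturation of ultrapowers, also known as the
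$\varepsilon$-test \cite[Lemma A.1]{Kir06}. For unital subhomogeneous algebras,
Hadwin and Pendharkar \cite{HP20} related non-commuting central sequences to
multiplicity in limits of irreducible representations.
\end{rem}

\section{Preliminaries and notations}

\subsection{Central sequences and sub-quotients}\label{sec:subquotients}
The ultrapower $A_\omega$ is the quotient of $\ell_\infty(A)$ by the ideal of
sequences with $\lim_{n\to\omega}\|x_n\|=0$. We write $(x_n)_\omega$ for the class
of $(x_n)$ and embed $A$ by constant sequences. Every contraction in $A_\omega$
is represented by a sequence of contractions. The annihilator
\[
\Ann(A,A_\omega)=\{x\in A_\omega : xa=ax=0 \text{ for all } a\in A\}
\]
is a closed ideal of $A'\cap A_\omega$, and $F(A)$ is the quotient by it.

A \emph{sub-quotient} of a \cst-algebra is a quotient of one of its
\cst-subalgebras. Taking preimages shows that a sub-quotient of a sub-quotient is
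again a sub-quotient.

Let $M$ be a von Neumann algebra with a faithful normal state $\rho$. Let
$D_\rho\subset\ell_\infty(M)$ consist of the sequences with
$\lim_{n\to\omega}\rho(x_n^*x_n+x_nx_n^*)=0$, and put
$\cN(D_\rho)=\{x\in\ell_\infty(M): xD_\rho+D_\rho x\subset D_\rho\}$. The Ocneanu
ultrapower \cite{Oc85} is $M^\omega=\cN(D_\rho)/D_\rho$. All that we need to know
about it is that it is a sub-quotient of $\ell_\infty(M)$.

\subsection{Irreducible representations without compact operators}
We write $\cL(H)$ and $\cK(H)$ for the bounded and the compact operators on $H$.
We use the following standard description of type I, which is often taken as the
definition \cite[Theorem 9.1]{Dix77}: \emph{a separable \cst-algebra $A$ is of
type {\rm I} if and only if $\pi(A)\cap\cK(H)\neq\{0\}$ for every non-zero
irreducible representation $\pi\colon A\to\cL(H)$.} We also use Glimm's lemma
(\cite{Gli60}, \cite[Lemma 11.2.1]{Dix77}), whose short proof is recalled in the
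Appendix.

\begin{lemma}[Glimm]\label{lem:Glimm}
Let $A\subset\cL(H)$ be a non-zero separable \cst-algebra that acts irreducibly
and satisfies $A\cap\cK(H)=\{0\}$. For every state $\varphi$ on $A$ there are
unit vectors $\xi_n\in H$ with $\ip{a\xi_n}{\xi_n}\to\varphi(a)$ for all $a\in A$.
\end{lemma}

\subsection{Ultraproducts of irreducible representations}\label{sec:ultra}
Let $\pi_n\colon A\to\cL(H_n)$, $n\in\N$, be non-zero irreducible
representations. Let $\cH$ be the Hilbert space ultraproduct of the $H_n$. Its
elements are classes $(\xi_n)_\omega$ of bounded sequences, with inner product
$\lim_{n\to\omega}\ip{\xi_n}{\eta_n}$. Define
\[
\Pi\colon A_\omega\to\cL(\cH),\qquad
\Pi\big((x_n)_\omega\big)(\xi_n)_\omega=(\pi_n(x_n)\xi_n)_\omega .
\]
This representation is irreducible. Indeed, unit vectors $\xi,\eta\in\cH$ are
represented by sequences of unit vectors $\xi_n,\eta_n$. The Kaplansky density
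theorem gives contractions $x_n\in A$ with $\|\pi_n(x_n)\xi_n-\eta_n\|<1/n$, and
then $\Pi((x_n)_\omega)\xi=\eta$.

\section{Proof of the Main Theorem}

\subsection{Reduction to limits of pure states}
We deduce Theorem \ref{thm:main} from the following result, in which
$\pi_\varphi$ denotes the GNS representation of $\varphi$.

\begin{thm}\label{thm:limit}
Let $A$ be a separable \cst-algebra, and let $\varphi$ be a state on $A$ which is
the weak$^*$ limit of a sequence of pure states. Then $\pi_\varphi(A)'$ is a
sub-quotient of $F(A)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a non-zero irreducible representation $\pi\colon A\to\cL(H)$ with
$\pi(A)\cap\cK(H)=\{0\}$. The space $H$ is separable and infinite-dimensional.
Take an orthonormal basis $(e_i)_{i\ge1}$ and set
\[
\zeta=\sum_{i\ge1}2^{-i/2}e_i\otimes e_i\in H\otimes H,\qquad
\varphi(a)=\ip{(\pi(a)\otimes1)\zeta}{\zeta}.
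\]
The unit vector $\zeta$ is cyclic for $\cL(H)\otimes1$, hence for its strongly
dense subalgebra $\pi(A)\otimes1$. So $\pi_\varphi=\pi\otimes1$ and
$\pi_\varphi(A)'=1\otimes\cL(H)\cong\cL(\ell_2)$. The state $\varphi$ factors
through $\pi(A)$. By Lemma \ref{lem:Glimm} it is the limit of a sequence of vector
states of $\pi$, and these are pure. Theorem \ref{thm:limit} now shows that
$\cL(\ell_2)$ is a sub-quotient of $F(A)$. In particular $F(A)$ is
non-commutative.

If $M$ has separable predual, it acts faithfully on $\ell_2$. Then
$\ell_\infty(M)$ acts faithfully on $\ell_2\oplus\ell_2\oplus\cdots\cong\ell_2$.
By \S\ref{sec:subquotients}, the algebra $M^\omega$ is a sub-quotient of
$\cL(\ell_2)$, hence of $F(A)$. So are its subalgebras $M$ and $M'\cap M^\omega$.
\end{proof}

\subsection{Matrix coefficients of central sequences}
Let $\pi_n$, $\cH$ and $\Pi$ be as in \S\ref{sec:ultra}.

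\begin{prop}\label{prop:coefficient}
Assume that $A$ is separable. Let $T\in\cL(\cH)$ be a contraction commuting with
$\Pi(A)$, and let $\xi,\eta\in\cH$. Then there is a contraction
$y\in A'\cap A_\omega$ with $\ip{\Pi(y)\xi}{\eta}=\ip{T\xi}{\eta}$.
\end{prop}

\begin{proof}
Put $c=\ip{T\xi}{\eta}$, and let $(a_j)_{j\ge1}$ be dense in the unit ball of $A$.
We have to find a zero of the function
\[
g(x)=|\ip{\Pi(x)\xi}{\eta}-c|+\sum_{j\ge1}2^{-j}\|[x,a_j]\|
\]
on the closed unit ball of $A_\omega$.

\smallskip
\emph{Step 1: the infimum of $g$ is $0$.}
As $\Pi$ is irreducible, there is a central projection $z\in(A_\omega)^{**}$ such
that the normal extension of $\Pi$ maps $z(A_\omega)^{**}$ isomorphically onto
$\cL(\cH)$. Let $t\in z(A_\omega)^{**}$ be the contraction corresponding to $T$.
For $a\in A$, the commutator $[t,a]$ lies in $z(A_\omega)^{**}$ and is mapped to
$[T,\Pi(a)]=0$. Hence $[t,a]=0$.

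By Goldstine's theorem, $t$ is the weak$^*$ limit of a net of contractions
$x_\lambda\in A_\omega$. Fix $k\in\N$ and consider the affine map
\[
R\colon A_\omega\to\C\oplus(A_\omega)^k,\qquad
R(x)=\big(\ip{\Pi(x)\xi}{\eta}-c,\ [x,a_1],\dots,[x,a_k]\big),
\]
where the target carries the sum of the norms. Multiplication in
$(A_\omega)^{**}$ is separately weak$^*$ continuous, and the weak$^*$ topology
restricts to the weak topology of $A_\omega$. So $R(x_\lambda)\to0$ weakly.
The weak and norm closures of a convex set agree, so some convex combination $x$
of the $x_\lambda$ has $\|R(x)\|<2^{-k}$. This contraction satisfies
$g(x)<3\cdot2^{-k}$.

\smallskip
\emph{Step 2: the infimum is attained.}
Write $\xi=(\xi_n)_\omega$ and $\eta=(\eta_n)_\omega$. For contractions $b\in A$ put
\[
g_n(b)=|\ip{\pi_n(b)\xi_n}{\eta_n}-c|+\sum_{j\ge1}2^{-j}\|[b,a_j]\|.
\]
The series converges uniformly in $b$, so
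$g((x_n)_\omega)=\lim_{n\to\omega}g_n(x_n)$ for every sequence of contractions
$x_n\in A$. Choose contractions $y_n\in A$ with $g_n(y_n)<\inf g_n+1/n$, and let
$y=(y_n)_\omega$. Then $g(y)\le g(x)$ for every contraction $x\in A_\omega$, and
Step 1 gives $g(y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
\begin{proof}
Let $\varphi_n\to\varphi$ be pure states with GNS triples $(\pi_n,H_n,\xi_n)$, and
form $\Pi$ as in \S\ref{sec:ultra}. The unit vector $\xi=(\xi_n)_\omega$ satisfies
$\ip{\Pi(a)\xi}{\xi}=\varphi(a)$ for $a\in A$. The subspace
$K=\overline{\Pi(A)\xi}$ reduces $\Pi(A)$. It contains $\xi$, because
$\|\xi-\Pi(h_\lambda)\xi\|^2\le1-\varphi(h_\lambda)\to0$ for an approximate unit
$(h_\lambda)$ of $A$. We may therefore identify $\pi_\varphi(a)$ with $\Pi(a)|_K$.
Consider the \cst-algebra
\[
C=\{y\in A'\cap A_\omega : \Pi(y)K\subset K,\ \Pi(y)^*K\subset K\}
\]
and the $*$-homomorphism
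\[
\Phi\colon C\to\pi_\varphi(A)',\qquad \Phi(y)=\Pi(y)|_K .
\]
If $y\in\Ann(A,A_\omega)$, then $\Pi(y)$ and $\Pi(y)^*$ vanish on $\Pi(A)\xi$, hence
on $K$. Thus $\Ann(A,A_\omega)\subset\ker\Phi$, and $\Phi$ descends to the
\cst-subalgebra $C/\Ann(A,A_\omega)$ of $F(A)$. It remains to show that $\Phi$ is
onto.

Let $u\in\pi_\varphi(A)'$ be unitary and put $\eta=u\xi$. Applying Proposition
\ref{prop:coefficient} to $T=u\oplus0$ on $K\oplus K^\perp$, we get a contraction
$y\in A'\cap A_\omega$ with $\ip{\Pi(y)\xi}{\eta}=1$. Since $\xi$ and $\eta$ are unit
vectors, equality in the Cauchy--Schwarz inequality forces $\Pi(y)\xi=\eta$ and
$\Pi(y)^*\eta=\xi$. Hence, for all $a\in A$,
\[
\Pi(y)\Pi(a)\xi=\Pi(a)\eta=u\Pi(a)\xi,\qquad \Pi(y)^*\Pi(a)\eta=\Pi(a)\xi .
\]
Both $\Pi(A)\xi$ and $\Pi(A)\eta=u\Pi(A)\xi$ are dense in $K$, so $y\in C$ and
$\Phi(y)=u$. The unitaries span $\pi_\varphi(A)'$, and therefore $\Phi$ is onto.
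\end{proof}

\section*{Appendix: Proof of Glimm's lemma}
The following argument is the classical one. We include it to show that the lemma
is elementary.

\begin{proof}[Proof of Lemma \ref{lem:Glimm}]
If $k\in A+\C1$ is compact, then $Ak\subset A\cap\cK(H)=\{0\}$, so $k=0$. As states
extend to $A+\C1$, we may assume that $1\in A$. Write
$\psi_\xi(a)=\ip{a\xi}{\xi}$. For a finite set $E\subset H$, let $W_E$ be the
weak$^*$ closure of $\{\psi_\xi:\|\xi\|=1,\ \xi\perp E\}$, and let
$W=\bigcap_E W_E$. The state space is compact and metrizable, so it suffices to
show that the compact set $W$ contains every state.

The set $W$ is convex. To see this, let $\varphi_1,\varphi_2\in W$ and $0<s<1$. Fix
$\varepsilon>0$, a finite set $E\subset H$ and a finite set $S=S^*\subset A$
containing $1$. Choose a unit vector $\xi\perp E$ with
$|\psi_\xi-\varphi_1|<\varepsilon$ on $S$, and then a unit vector
$\eta\perp E\cup S\xi$ with $|\psi_\eta-\varphi_2|<\varepsilon$ on $S$. The unit
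vector $\sqrt{s}\,\xi+\sqrt{1-s}\,\eta$ is orthogonal to $E$, and its state agrees
on $S$ with $s\psi_\xi+(1-s)\psi_\eta$. Hence $s\varphi_1+(1-s)\varphi_2\in W$.

Now let $a\in A$ be self-adjoint, and let $r$ be the maximum of its spectrum. For
$\varepsilon>0$, the spectral subspace of $a$ for $(r-\varepsilon,r]$ is
infinite-dimensional, since otherwise $(a-r+\varepsilon)_+$ would be a non-zero
compact operator in $A$. So the compact sets
$\{\psi\in W_E:\psi(a)\ge r-\varepsilon\}$ are non-empty. They are directed
downwards, and therefore some $\psi\in W$ has $\psi(a)=r$. Every state $\varphi$
satisfies $\varphi(a)\le r$. Thus no self-adjoint element separates $\varphi$ from
$W$, and $\varphi\in W$ by the Hahn--Banach theorem.
\end{proof}

\end{document}
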